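# Counting exotic marginally outer trapped surfaces in rotating spacetimes of any odd dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Self-intersecting marginally outer trapped surfaces (MOTSs) have been found numerically inside rotating black holes, in numbers that grow as the spin is lowered. We prove that they exist and bound their number from below. The Doran slice of the equal-spin Myers–Perry black hole in $D=2N+3\ge5$ dimensions, with mass parameter $\mu$ and spin $a$, contains at least $\lfloor c_N\sqrt{2\mu}/a^N\rfloor$ smooth self-intersecting MOTSs, where $c_N>0$ depends only on $N$. In five dimensions we give the count explicitly: apart from a discrete set of spins, an inner horizon with $n$ unstable bi-axisymmetric modes is accompanied by at least $\lfloor (n-1)/2\rfloor$ exotic MOTSs. We also show that every $U(p)\times U(q)$-invariant MOTS in these slices is a sphere.

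## 1. Introduction

Trapped surfaces allow a black hole to be recognised from a single time slice. Their limiting case is the *marginally outer trapped surface* (MOTS), a closed spacelike surface of codimension two whose outgoing null expansion is zero. Horizon cross-sections are the familiar examples, but there are many others. Self-intersecting MOTSs occur in simulated mergers [2], and a seemingly endless family with more and more loops was then found inside Schwarzschild [3]. Such surfaces are called *exotic*.

With enough symmetry a MOTS is generated by a curve, known as a MOTSodesic [4]. Numerical shooting for these curves has revealed looping MOTSs in charged and regular black holes [5, 6], as well as toroidal ones in Kruskal slices [7]. In Reissner–Nordström the looping surfaces are absorbed by the inner horizon as the charge grows [5]. Booth, Cox and Okpala [8] have interpreted such events through bifurcation theory, which describes the solutions near a MOTS whose stability operator [9] has a zero eigenvalue. Their examples are non-rotating.

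Rotation was brought into the method by Booth, Chan, Hennigar, Kunduri and Muth [1], who derived the MOTSodesic equations for slices with a torus symmetry. Integrating these in Kerr and in five-dimensional Myers–Perry, they saw looping MOTSs whose number rises as the spin falls. They suggested a link with the spectrum of the inner horizon, and asked whether higher-dimensional black objects contain MOTSs of new topology. To our knowledge, exotic MOTSs in rotating black holes have so far been supported only by numerical evidence.

Here we prove their existence in the Myers–Perry slice of [1] and in its analogue in every odd dimension $D=2N+3\geq5$. The results depend on the dimensionless spin $\varepsilon=a^N/\sqrt{2\mu}$ and on an explicit sequence $\varepsilon_0>\varepsilon_1>\dots\to0$, in which $\varepsilon_0$ is the extremal value. For $0<\varepsilon<\varepsilon_0$ and any $p+q=N+1$ with $p,q\ge1$, we show the following.

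1. Every connected $U(p)\times U(q)$-invariant MOTS is an immersed sphere (Theorem 1).
2. For each $j\ge1$ with $\varepsilon<\varepsilon_{2j}$ there is an axis-to-axis MOTSodesic along which the radius has exactly $j$ minima. It generates a smooth MOTS unless a minimum is a cusp on the curvature singularity (Theorem 2).
3. If $j\le c_N/\varepsilon$ there is no cusp, and the curve has $j$ loops (Theorem 3).
4. If $D=5$ and the spin avoids a discrete set, the MOTS can be taken smooth for every $j$ with $\varepsilon<\varepsilon_{2j}$ (Theorem 4).

None of these surfaces is required to lie close to a horizon.

Section 2 derives the equations on the orbit space, following Hsiang and Lawson [10], and continues them through the singularity. Section 3 builds a monotone quantity by comparison with a simpler equation, in the spirit of work on constant mean curvature spheres [11]. Section 4 proves the results that hold in every odd dimension. Section 5 treats five dimensions using Dancer's idea of analytic continuation along a solution branch [12].

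## 2. MOTSodesics in rotating spacetimes

### 2.1 General considerations

Let a compact group, not necessarily Abelian, preserve the data $(\Sigma,h_{ij},K_{ij})$ and have principal orbits of codimension two. Give the orbit space the metric $\gamma$ whose *inverse* is the block $h^{ab}$, and let $\mathcal V$ be the volume of an orbit.

The unit normal $\hat n$ of an invariant hypersurface is orthogonal to the orbits, so it projects to the $\gamma$-unit normal of the generating curve. The volume element of $\Sigma$ projects to $\mathcal V$ times that of $\gamma$. Hence the MOTS condition is

$$\operatorname{div}_\gamma\hat n+\hat n(\ln\mathcal V)+\operatorname{tr}K-K(\hat n,\hat n)=0.\tag{1}$$

The cross terms of [1], where the induced metric on a half-plane is used, are absorbed here into $\gamma$.

### 2.2 Myers–Perry spacetime: Doran coordinates

Let $d\Omega^2$ be the unit metric on $S^{2N+1}\subset\mathbb C^{N+1}$ and $\omega$ its unit Hopf one-form. The equal-spin Myers–Perry metric [13] is

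$$ds^2=-dt^2+\left[d\rho+v\,(dt-a\omega)\right]^2+\rho^2d\Omega^2,\qquad v=\frac{\sqrt{2\mu}}{\rho^N}.\tag{2}$$

Put $\Delta=1-v^2(1-a^2/\rho^2)$. Shifting $dt$ by $v\,d\rho/\Delta$ and $\omega$ by $av\,d\rho/(\rho^2\Delta)$ gives the standard form $-dt^2+v^2(dt-a\omega)^2+d\rho^2/\Delta+\rho^2d\Omega^2$. For $N=1$, (2) is the metric of [1], with $\rho^2=r^2+a^2$.

We work on a slice of constant $t$, with $\rho>0$. Define

$$x=\frac\rho a,\qquad \Gamma=\sqrt{1+\varepsilon^2x^{2N+2}},\qquad \tau=1-\Gamma^{-2},\qquad \sigma=(N+1)\tau,$$

so that $v=1/(\varepsilon x^N)$ and $x\partial_x\tau=2(N+1)\tau(1-\tau)$.

Write points of the sphere as $(z_1\sin\theta,z_2\cos\theta)$, with unit vectors $z_1\in\mathbb C^p$ and $z_2\in\mathbb C^q$. The orbit space of $U(p)\times U(q)$ is the strip $0\le\theta\le\pi/2$. We call $\theta=0$ the *north axis* and $\theta=\pi/2$ the *south axis*. Since $h^{\rho\rho}=1/\tau$,

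$$\gamma=\tau\,d\rho^2+\rho^2d\theta^2,\qquad \mathcal V\propto\rho^{2N}\tau^{-1/2}J,\qquad J=\sin^{2p-1}\!\theta\,\cos^{2q-1}\!\theta .$$

Set $\eta=J_\theta/J$, which is strictly decreasing.

The lapse is one and the shift is $v\partial_\rho$, so $K=-\frac12\mathcal L_{v\partial_\rho}h$. In the unit frame $e_1,e_2$ along $\partial_\rho,\partial_\theta$ on the orbit space,

$$K_{11}=\frac{(\sigma-1)v}{\rho},\qquad K_{12}=0,\qquad K_{22}=-\frac v\rho,\qquad \operatorname{tr}K=-\frac{(N+1)v}\rho .$$

Take $\hat n=Ce_1+Se_2$ and the tangent $-Se_1+Ce_2$, where $C=\cos\beta$ and $S=\sin\beta$. Let a prime denote $\rho$ times the derivative with respect to $\gamma$-arclength. Then (1) becomes

$$x'=-x\tau^{-1/2}S,\qquad\theta'=C,\qquad\beta'=A+BC^2-GC-\eta S,\tag{3}$$

where

$$A=Nv,\qquad B=\sigma v,\qquad G=(N+\sigma)\tau^{-1/2}.$$

Note that $A+B=wG$, with $w=x/\Gamma$.

A connected invariant MOTS is generated either by a periodic solution of (3) or by an arc that meets an axis orthogonally at each end. Solutions leaving an axis are constructed in the Appendix.

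### 2.3 Continuing through the singularity

Introduce the complex variable

$$Z=X+iY=x^Ne^{i\beta},$$

and let a dot denote $\varepsilon x$ times a prime. Then

$$\dot Z=-iN\Gamma+ixe^{i\beta}\left[N+\sigma C^2-\varepsilon x^N\left((N+1)\sqrt\tau\,C+\eta S\right)\right],\qquad\dot\theta=\varepsilon xC.\tag{4}$$

This vector field is continuous on $\mathbb C\times(0,\pi/2)$. At the singularity $Z=0$ it is simply $\dot Z=-iN$, $\dot\theta=0$.

Near $Z=0$ we may use $Y$ as the parameter. The Lipschitz constant of the resulting system is $O(|Y|^{1/N-1})$, which is integrable. Gronwall's inequality then gives uniqueness, so (4) defines a continuous local flow. A passage through $Z=0$ is isolated and appears as a cusp of the curve at $\rho=0$.

For $N=1$ the system is real analytic everywhere:

$$\dot Z=-i\Gamma+iZ\left[1+\frac{2\varepsilon^2|Z|^2X^2}{\Gamma^2}-\frac{2\varepsilon^2|Z|^2X}{\Gamma}-\varepsilon\eta Y\right],\qquad\dot\theta=\varepsilon X,\tag{5}$$

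with $\Gamma^2=1+\varepsilon^2|Z|^4$.

From now on an *orbit* is a solution of (4). A *connecting orbit* leaves the north axis orthogonally and arrives orthogonally at the south axis. If it avoids $Z=0$, it generates a smooth immersed MOTS.

We will often use the *reversal* symmetry of (4). It reverses the parameter and sends $(Z,\theta,p,q)$ to $(\bar Z,\pi/2-\theta,q,p)$.

### 2.4 Horizons and critical spins

The horizons are the solutions with $\beta=0$ and $w=1$, that is,

$$x^2=\frac1{1-\tau},\qquad\varepsilon^2=\tau(1-\tau)^N.$$

Below extremality there are two roots $x_-<x_+$, with $\sigma<1$ at $x_-$ and $\sigma>1$ at $x_+$. We have $w>1$ exactly between them. Put $Z_\pm=x_\pm^N$. By uniqueness, no other orbit takes either value.

Perturb a horizon by $\delta x=x\tau^{-1/2}f(\theta)$. Then $\delta\beta=-f_\theta$, and since $x\partial_x\ln w=1-\sigma$,

$$f_{\theta\theta}+\eta f_\theta+\lambda f=0,\qquad\lambda=\frac{(N+\sigma)(1-\sigma)}\tau,\qquad \delta Z=x^N\left(N\tau^{-1/2}f-if_\theta\right).\tag{6}$$

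Solutions regular on both axes are the invariant spherical harmonics of degree $2k$, for which $\lambda=4k(k+N)$. So the invariant eigenvalues of the stability operator are $\rho^{-2}[4k(k+N)-\lambda]$. The spectrum on the five-dimensional event horizon was obtained in [14].

On the outer horizon $\lambda<0$. On the inner horizon $\lambda$ increases strictly from $0$ to $\infty$ as the spin falls from its extremal value. The $k$th eigenvalue there is negative exactly when $\varepsilon<\varepsilon_k$, where

$$\varepsilon_k^2=\tau_k(1-\tau_k)^N,\qquad\big(N+(N+1)\tau_k\big)\big(1-(N+1)\tau_k\big)=4k(k+N)\,\tau_k,\qquad\tau_k>0.\tag{7}$$

In particular $\varepsilon_0$ is the extremal value, and $k\varepsilon_k\to\sqrt N/2$. We assume $0<\varepsilon<\varepsilon_0$ throughout.

## 3. A monotone quantity

The coordinate $\theta$ runs backwards along part of every loop, so it cannot measure the progress of a MOTSodesic. In this section we find a replacement.

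### 3.1 Frozen solutions

If we hold $x$ fixed and drop the term $GC$, then (3) becomes a Riccati equation for $S=F(\theta)$:

$$F_\theta+\eta F=A+B(1-F^2).\tag{8}$$

The solution that vanishes at $\theta_c\in(0,\pi/2)$ will be called the *leaf* with centre $\theta_c$. It is $F=\psi_\theta/(B\psi)$, where

$$(J\psi_\theta)_\theta=B(A+B)J\psi,\qquad\psi(\theta_c)=1,\qquad\psi_\theta(\theta_c)=0.$$

Since $\psi\ge1$, the leaf exists on all of $(0,\pi/2)$ and has the sign of $\theta-\theta_c$.

The linearisation of (8) is

$$L=\partial_\theta+\eta+2BF .$$

It has a positive integrating factor, so inequalities for $L$ can be integrated in the usual way. From $LF_\theta=-\eta_\theta F$ and $F_\theta(\theta_c)>0$ we get $F_\theta>0$ everywhere. A finite limit of $F$ at either axis would make $F_\theta$ non-integrable. Hence each leaf is an increasing bijection onto $\mathbb R$. Similarly $L(\partial F/\partial\theta_c)=0$ gives $\partial F/\partial\theta_c<0$.

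Integrating (8), we find that wherever $|F|\le1$,

$$A\left|\int_{\theta_c}^\theta J\right|\le J(\theta)\,|F|\le(A+B)\left|\int_{\theta_c}^\theta J\right|.\tag{9}$$

Let $\mathcal U$ consist of the states $(Z,\theta)$ for which $S=F(\theta)$ on some leaf at the current value of $x$, together with the line $Z=0$. As $x\to0$ we have $A\to\infty$, and by (9) the part of each leaf with $|F|\le1$ shrinks to its centre. So $\mathcal U$ is open, and $\theta_c$ is a continuous function on it, equal to $\theta$ wherever $Y=0$.

The set $\mathcal M=\{\theta_c=\pi/4\}$ is the graph of a continuous function $\theta(Z)$ over the whole $Z$-plane. It divides the state space into a *northern* and a *southern* region, which reversal exchanges.

An orbit leaving the north axis is initially in the northern part of $\mathcal U$. Indeed, by the Appendix,

$$S=(A+B-G)\frac{\theta}{2p}+O(\theta^3).$$

For small $\theta$ this lies above the leaf with $\theta_c=\pi/4$. It also lies below the limit of the leaves as $\theta_c\to0$, which is $(A+B)\theta/(2p)+O(\theta^3)$.

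### 3.2 Monotonicity

Relabel each leaf by the point $\theta_*$ at which $F=S_*$, where

$$S_*=0\quad(N\ge2),\qquad S_*=-\tfrac13\quad(N=1).$$

Then $\theta_*\le\theta_c$, and $\theta_*$ is also continuous on $\mathcal U$. We will show that it increases along orbits.

Let $E=x\partial_xF$, taken at fixed $\theta$ and $\theta_*$. Along a leaf we write $S$ for $F$ and $C^2$ for $1-F^2$. Differentiating (8) gives

$$LE=v\left(-N^2+gC^2\right),\qquad g=\sigma(N+2-2\sigma)\le\frac{(N+2)^2}8,\qquad E(\theta_*)=0.\tag{10}$$

Differentiating $S=F$ along a solution of (3) gives

$$\left|\frac{\partial F}{\partial\theta_*}\right|\theta_*'=\tau^{-1/2}\left[(N+\sigma)C^2-SE\right].$$

It is therefore enough to prove

$$SE<C^2\qquad\text{for }-1\le S\le1.\tag{11}$$

For $N\ge2$ the right side of (10) is negative. Then $E$ has the opposite sign to $S$, and (11) holds on every leaf.

For $N=1$ we consider leaves with $\theta_c\le\pi/4$. Here $A=v$, $B=2\tau v$, $\eta=2\cot2\theta$ and $-2<g\le9/8$. Thus

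$$-3v\le LE\le\tfrac18v(1-9S^2).\tag{12}$$

We compare $E$ with $\Phi=(S+\frac13)C^2$. By (8),

$$L\Phi=v\left(1-3S^2-\tfrac23S\right)+BC^4+\eta\left[2S^3+\tfrac13(1+S^2)\right].\tag{13}$$

The last bracket is positive for $S\ge-\frac13$. There are three ranges to consider.

*(i) $-1\le S\le-\frac13$.* For $S<-\frac13$, (12) gives $LE<0$. Integrating backwards from $\theta_*$ gives $E>0$ there, so (11) holds.

*(ii) $-\frac13\le S\le0$.* Here $\theta\le\pi/4$, so $\eta\ge0$ and $L\Phi\ge\frac89v$. By (12), $E\ge-\frac{27}8\Phi$. Hence

$$SE\le\tfrac{27}8|S|\left(\tfrac13-|S|\right)C^2\le\tfrac3{32}C^2.$$

*(iii) $0\le S\le1$.* If $g\le1$, then $LE\le-vS^2$. So $E<0$ beyond $\theta_*$, and we are done.

If $g>1$, then $\frac14<\tau<\frac12$, so $B>v/2$. Also $\tau<\frac12$ means $\varepsilon x^2<1$, and with $\varepsilon<\varepsilon_0=\frac12$ this gives $v^2>2$. For $\theta>\pi/4$, (9) gives $JS\ge v\int_{\pi/4}^\theta J$, which says $\eta\ge-4S/v$. For $\theta\le\pi/4$ we have $\eta\ge0$. In either case $\eta\ge-2vS$.

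Substituting these bounds in (13),

$$\frac{L\Phi}v-(1-9S^2)\ge\frac12-\frac43S+5S^2-\frac23S^3-\frac72S^4=(1-S)\left(\frac12-\frac56S+\frac{25}6S^2+\frac72S^3\right).$$

This is positive for $0\le S<1$, because the quadratic part of the last factor has negative discriminant. On $-\frac13\le S\le0$, the inequality $L\Phi\ge v(1-9S^2)$ is immediate from (13). Therefore $E<\Phi/8$ for $0<S\le1$. This gives $SE<C^2/6$ and completes the proof of (11).

We also need the direction in which orbits cross $\mathcal M$. For $N\ge2$ we have $\theta_c=\theta_*$, so this is already known.

For $N=1$, label the leaves by $\theta_c$ instead. Then $E=0$ at $S=0$, and the argument in (iii) applies unchanged. On the leaf $\theta_c=\pi/4$, the range $S\le0$ follows by reversal. So $\dot\theta_c>0$ on $\mathcal M$ wherever $Z\neq0$.

To include $Z=0$, write (8) in terms of $Y=xF$:

$$Y_\theta+\eta Y=\varepsilon^{-1}+2\varepsilon x^2(x^2-Y^2)/\Gamma^2 .$$

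This is analytic in $x^2=|Z|^2$. Hence $\theta_c=\theta-\varepsilon Y+O(|Z|^2)$ is analytic, and (5) gives $\dot\theta_c=\varepsilon$ at $Z=0$. We have shown the following.

**Lemma 1.** *The function $\theta_*$ is strictly increasing along orbits in $\mathcal U\cap\{\theta_c\le\pi/4\}$. Any orbit that meets $\mathcal M$ crosses it from north to south. For $N=1$, $\mathcal M$ is analytic and the crossing is transverse.*

### 3.3 Every launched orbit reaches $\mathcal M$

First we control the radius. Put $W=\Gamma x^N$, so that $W'=-GSW$, and let $Q=-WJS$. By (3),

$$Q'=WJ\left[G-C(A+BC^2)\right]\ge WJG\,(1-w).\tag{14}$$

Suppose that $x>x_+$ and $S<0$ at some point. From then on $Q$ is positive and increasing, and $x$ increases. Such an orbit cannot end on an axis, where $Q=0$. Hence

$$x\le x_+\quad\text{on every connecting orbit.}\tag{15}$$

In the same situation, (14) gives $d\ln Q/d\ln W\ge1-w$. Since $w=O(x^{-N})$, the quantity $J|S|=Q/W$ stays above a positive constant. Within $\mathcal U$, however, (9) forces $J|S|\to0$ as $x\to\infty$. So $x$ is bounded above for as long as an orbit remains in $\mathcal U$.

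Now start an orbit in the northern part of $\mathcal U$, with $\theta_*=\theta_0$. Until it reaches $\mathcal M$, Lemma 1 gives $\theta_0\le\theta_c\le\pi/4$. As $x$ is bounded, $A$ has a positive lower bound, and (9) keeps $\theta$ away from both axes. The orbit therefore stays in a compact subset of $\mathcal U$.

If it never reached $\mathcal M$, then $\theta_*$ would be constant on its limit set, which is non-empty and invariant. This contradicts Lemma 1.

**Lemma 2.** *An orbit that starts in the northern part of $\mathcal U$, or leaves the north axis orthogonally, crosses $\mathcal M$ exactly once and then stays in the southern region. The crossing point depends continuously on the initial data.*

Continuity holds because the flow is continuous and the crossing is one-way.

## 4. MOTSs in Myers–Perry spacetimes of any odd dimension

### 4.1 Topology

A periodic MOTSodesic has a point with $S=0$. That point lies in $\mathcal U$, with $\theta_c=\theta$, and by reversal we may assume $\theta\le\pi/4$. The orbit then passes into the southern region and never returns, which is impossible.

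Next consider arcs. An arc that ends on the north axis is in the northern region just before it does so. By Lemma 2 it cannot have started on the north axis. By Lemma 1 it cannot have started on the south axis either. Reversal excludes arcs with both ends on the south axis.

Only north-to-south arcs remain. On these, $S^{2p-1}$ collapses at one end and $S^{2q-1}$ at the other.

**Theorem 1.** *Every connected $U(p)\times U(q)$-invariant immersed MOTS in the Doran slice is a $(2N+1)$-sphere. In particular, for $D=5$ there is no bi-axisymmetric MOTS of topology $S^1\times S^2$ or $T^3$.*

### 4.2 Existence

We first relate the shape of a connecting orbit to a winding number. At a point with $Y=0$, (4) gives

$$\dot Y=(N+\sigma)(xC-\Gamma).\tag{16}$$

Take a connecting orbit with both ends in $(x_-,x_+)$. By (15) it has $X<Z_+$, so (16) has the sign of $X-Z_-$. Thus $\arg(Z-Z_-)$ passes through multiples of $\pi$ only in the increasing direction. Odd multiples are minima of $x$, and even multiples are maxima. If the total change of this argument is $2\pi j$, then $x$ has exactly $j$ minima.

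Since $\operatorname{Re}(Z_+-Z)>0$, the total change is the same for the argument of

$$\zeta=\frac{Z-Z_-}{Z_+-Z}.$$

Now launch an orbit from the north axis at $x_0\in(x_-,x_+)$. Continue $\log\zeta$ along it from its real initial value, and let $\Lambda_n(x_0)$ be the value on $\mathcal M$. By Lemma 2, $\Lambda_n$ is defined and continuous on the whole interval. Define $\Lambda_s(x_1)$ in the same way, with $p$ and $q$ exchanged.

A point of $\mathcal M$ is determined by $Z$, and hence by $\zeta$. So if

$$\Lambda_n(x_0)=\overline{\Lambda_s(x_1)}+2\pi ij,\tag{17}$$

the first orbit and the reversal of the second join into a connecting orbit. Its total winding is $2\pi j$.

Each side of (17) traces a curve in the plane. The real part runs from $-\infty$ to $+\infty$ as the launch point goes from $x_-$ to $x_+$. The limits of the imaginary parts are fixed by (6).

To describe them, let $f$ be the solution of (6) that is regular on the north axis, with $f(0)=1$. Let $\varphi_n^\pm$ be the continuous argument of $N\tau^{-1/2}f-if_\theta$ at $\theta=\pi/4$, for the horizon $x_\pm$. Define $\varphi_s^\pm$ likewise. The orbits near a horizon depend smoothly on the launch point, so

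$$\operatorname{Im}\Lambda_{n,s}\to\varphi^-_{n,s}\ \text{ at }x_-,\qquad\operatorname{Im}\Lambda_{n,s}\to-\varphi^+_{n,s}\ \text{ at }x_+.$$

On the outer horizon $\lambda<0$, so $f$ and $f_\theta$ are positive and $-\pi/2<\varphi^+_{n,s}<0$. At their right-hand ends, the first curve of (17) therefore lies below the second, for every $j\ge1$.

On the inner horizon, $\varphi_n^-$ and $\varphi_s^-$ are Prüfer angles. With the factor $N\tau^{-1/2}$ held fixed, their sum increases strictly with $\lambda$ and equals $k\pi$ at $\lambda=4k(k+N)$. Hence $\varphi_n^-+\varphi_s^->2\pi j$ exactly when $\varepsilon<\varepsilon_{2j}$. In that case the first curve lies above the second at their left-hand ends.

Two curves that cross the plane from left to right and exchange their order must meet. This solves (17).

**Theorem 2.** *For every $j\ge1$ with $\varepsilon<\varepsilon_{2j}$ there is a connecting orbit, with both ends between the horizons, along which $\rho$ has exactly $j$ local minima. It generates a smooth immersed MOTS unless $\rho=0$ at one of these minima.*

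If the inner horizon has $n$ negative invariant eigenvalues, this gives $\lfloor(n-1)/2\rfloor$ distinct orbits besides the horizons.

### 4.3 Smoothness and loops

A minimum is of one of three kinds: the bottom of a loop ($X<0$), a cusp ($X=0$), or a dent inside the inner horizon ($0<X<Z_-$). We now show that an orbit from Theorem 2 with a cusp or a dent has $j>c_N/\varepsilon$, for some $c_N>0$. Since $j\ge1$, it suffices to treat small $\varepsilon$.

The argument has two steps. First, the orbit cannot climb far from the singularity unless it oscillates many times. Second, if it stays near the singularity, it must oscillate many times anyway.

By reversal we may place the cusp or dent at $\theta\le\pi/4$. Define

$$\Omega=\Gamma X-\frac{N}{N+1}x^{N+1}.$$

At the cusp or dent we have $x<x_-\le\sqrt2$ and $x<\Gamma$, so $\Omega\ge0$. By (3),

$$d\Omega=\sigma C^2x^N\,dx+\varepsilon\eta\,|S|\,x^{2N}|dx|.\tag{18}$$

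Follow the orbit forward until either $x=4$ or $\theta=3\pi/8$. On this segment $\sigma=O(\varepsilon^2)$ and $\eta\ge\eta(3\pi/8)$. Thus $d\Omega\ge-c_1\varepsilon|dx|$ for a positive constant $c_1$. The radius has at most $2j$ monotone pieces, so its total variation is at most $8j$.

Suppose that $\varepsilon j\le1/(8c_1)$, since otherwise we are done. Then $\Omega\ge-1$ on the segment. At $x=4$, for small $\varepsilon$, we would instead have $\Omega\le4^N(\Gamma-2)\le-2$. So the orbit reaches $\theta=3\pi/8$ with $x<4$. Because $\dot\theta\le4\varepsilon$, it spends a parameter interval of length at least $\pi/(32\varepsilon)$ in the region

$$x\le4,\qquad\pi/4\le\theta\le3\pi/8.\tag{19}$$

For the second step, we claim there is a constant $T$ such that, for all small $\varepsilon$, any orbit segment of length $T$ in (19) contains a zero of $Y$. Otherwise there would be arbitrarily long segments with $\varepsilon\to0$ on which $Y$ keeps one sign. By Arzelà–Ascoli, a subsequence converges locally uniformly to a bounded solution, defined on the whole line, of

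$$\dot Z=iN\left(xe^{i\beta}-1\right).$$

For this equation $(|Z|^2)^{\textstyle\cdot}=-2NY$, so $|Z|$ is monotone along the limit. Its forward and backward limit sets have constant $|Z|$, hence $Y=0$, and so consist of the only equilibrium, $Z=1$. Monotonicity then gives $Z\equiv1$.

Now $Z=Z_-$ solves the first equation of (4) for every $\theta$, and $Z_-\to1$ as $\varepsilon\to0$. Along our subsequence, $Z-Z_-$ therefore obeys linear equations whose coefficients converge to those of

$$\delta\dot X=-N\,\delta Y,\qquad\delta\dot Y=\delta X.$$

After normalising at the midpoint, a further subsequence converges to a non-zero solution of this oscillator. Its $\delta Y$ changes sign, a contradiction. This proves the claim.

Our orbit has only $2j-1$ interior zeros of $Y$. Hence $2jT\ge\pi/(32\varepsilon)$, which is the required bound.

Shrink $c_N$ so that it serves for all $p$ and $q$, and so that $c_N<\inf_jj\varepsilon_{2j}$. This infimum is positive by (7). Then $j\le c_N/\varepsilon$ implies $\varepsilon<\varepsilon_{2j}$, so the orbit of Theorem 2 exists, and all its minima have $X<0$.

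The angle $\beta$ then gains $\pi$ between successive zeros of $Y$, so the tangent turns through $2\pi j$ in total. This is what we mean by $j$ loops. An embedded arc that crosses the strip and meets both sides orthogonally has total turning zero, so our curve intersects itself.

**Theorem 3.** *For each $N\ge1$ there is $c_N>0$ with the following property. For every subextremal spin $a>0$ and every integer $j$ with*

$$1\le j\le c_N\frac{\sqrt{2\mu}}{a^N},$$

*the Doran slice contains a smooth, self-intersecting, marginally outer trapped sphere whose generating curve has $j$ loops.*

## 5. MOTSs in the five-dimensional Myers–Perry spacetime

### 5.1 Avoiding the cusps

When $N=p=q=1$, analyticity lets us cover the full range of Theorem 2. On the domain

$$\mathcal D=\{(x_0,\varepsilon):0<\varepsilon<\varepsilon_0,\ x_-\le x_0\le x_+\},$$

let $\vartheta$ be the continuous argument of $(Z-Z_-)/(x_0-x_-)$ at the point where the orbit launched from $x_0$ meets $\mathcal M$. This quotient extends analytically across $x_0=x_-$ and never vanishes. By (5), Lemma 1 and the Appendix, $\vartheta$ is analytic on a neighbourhood of $\mathcal D$.

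If $\vartheta=j\pi$ and $x_0>x_-$, the crossing has $Y=0$, and hence $\theta=\pi/4$. This state is fixed by reversal. The orbit is therefore a reflection-symmetric connecting orbit with $j$ minima.

The level set $\mathcal C_j=\{\vartheta=j\pi\}$ behaves as follows near the edges of $\mathcal D$.

- On $x_0=x_+$ we have $\vartheta=0$, so $\mathcal C_j$ misses this edge.
- As $\varepsilon\to\varepsilon_0$, the two horizons merge. The quotient converges to the perturbation $\delta Z$ of (6) with $\lambda=0$, which is a positive constant. So $\vartheta\to0$ uniformly.
- On $x_0=x_-$ we have $\vartheta=\varphi_n^-$, which equals $j\pi$ only at $\varepsilon=\varepsilon_{2j}$. At that point $f_\theta(\pi/4)=0$, so varying the factor $\tau^{-1/2}$ has no effect. Since $\partial_\lambda\varphi_n^->0$ and $d\lambda/d\varepsilon<0$, we get $\partial_\varepsilon\vartheta\ne0$. Exactly one arc of $\mathcal C_j$ enters $\mathcal D$ there.

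It follows that $\mathcal C_j\cap\{\varepsilon\ge\delta\}$ is compact for every $\delta>0$.

We use the standard local structure of the zero set of a non-zero real analytic function of two variables. Near any of its points, it consists of that point and finitely many half-arcs. These pair up into branches, each with an injective analytic (Puiseux) parametrisation.

Follow $\mathcal C_j$ from $(x_-,\varepsilon_{2j})$, continuing along the paired half-arc at each singular point, as in [12]. The path cannot stop. It cannot repeat an arc, because it began at the only endpoint. Only finitely many arcs meet $\{\varepsilon\ge\delta\}$, so the path eventually leaves this set for good. It therefore passes over every $\varepsilon\in(0,\varepsilon_{2j})$.

Along the path, let $X_i$ be the value of $X$ at the $i$th minimum of the orbit. By (16), each minimum is a transverse zero of $Y$, even when it is a cusp. So $X_i$ is a locally analytic function of the path parameter. At the start of the path $X_i\to Z_->0$. By the identity theorem the zeros of $X_i$ are isolated, and only finitely many have $\varepsilon\ge\delta$.

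Finally, only finitely many $j$ have $\varepsilon_{2j}>\delta$. Writing (7) in terms of $a$, we obtain the following.

**Theorem 4.** *Let $D=5$, and define*

$$a_k^2=2\mu\,\tau_k(1-\tau_k),\qquad\tau_k=\tfrac12\left(\sqrt{k^2(k+1)^2+1}-k(k+1)\right).$$

*There is a set $\mathcal E$ of spins, with no accumulation point except possibly $0$, such that the following holds. For every positive $a\notin\mathcal E$ and every $j\ge1$ with $a<a_{2j}$, the Doran slice contains a smooth, reflection-symmetric, immersed marginally outer trapped three-sphere along whose generating curve $\rho$ has exactly $j$ minima.*

The number of exotic MOTSs obtained in this way is $\sqrt\mu/(2\sqrt2\,a)+O(1)$ as $a\to0$.

### 5.2 Comparison with earlier numerical results

The first few thresholds are

| $j$ | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| $a_{2j}/\sqrt\mu$ | 0.2817 | 0.1571 | 0.1088 | 0.0832 |

At $a=0.1\sqrt\mu$ they allow $j=1,2,3$, and the search in [1] found exactly three symmetric looping MOTSs. At $a=0.5\sqrt\mu$ they allow none, and no looping MOTS was found. At $a=0.001\sqrt\mu$, where [1] displays six, they allow every $j\le353$. We have not determined whether these particular spins lie in $\mathcal E$, although Theorem 2 applies to them regardless.

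## 6. Conclusions

We have proved that exotic MOTSs exist in the Doran slices of equal-spin Myers–Perry black holes in every odd dimension $D\geq5$, and that their number grows at least as fast as $a^{-N}$ when the rotation is turned off. The mechanism is the difference between the two horizons. MOTSodesics launched near the stable outer horizon do not wind, while those launched near the unstable inner horizon wind many times. The surfaces that close are found in between. This establishes one form of the link with the stability spectrum suggested in [1]. The same analysis rules out non-spherical topologies within the symmetry classes considered.

Several questions remain. Our counts are lower bounds, and $c_N$ is not explicit. For $D\ge7$ we have not excluded cusps when $j>c_N/\varepsilon$, because the continued flow is not analytic at the singularity. Unequal spins and non-invariant surfaces are not covered. Nor is Kerr, whose Doran slice ends on a disc that MOTSodesics can strike. A different slicing may be needed there.

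## Appendix. Solutions leaving an axis

Near an orthogonal intersection with the north axis, $C=\sqrt{1-S^2}$ and $\theta$ can serve as the parameter. For a launch point $x_0>0$, (3) is equivalent to

$$x(\theta)=x_0-\int_0^\theta\frac{xS}{\sqrt\tau\,C},\qquad S(\theta)=\frac1{J(\theta)}\int_0^\theta J\left(A+BC^2-GC\right).$$

Write $J=\theta^{2p-1}J_0$, where $J_0$ is even and analytic with $J_0(0)=1$. The second integral operator then acts on a function $\chi$ as

$$\chi\mapsto\theta\int_0^1y^{2p-1}\frac{J_0(y\theta)}{J_0(\theta)}\,\chi(y\theta)\,dy .$$

On $|\theta|\le\delta$, both integral operators have norm $O(\delta)$. For small $\delta$ the system is thus a contraction near $(x_0,0)$. This holds both among continuous functions and among bounded functions holomorphic in $\theta$, $x_0$ and $\varepsilon$.

The solution therefore exists, is unique, and is analytic in all three variables. By uniqueness $x$ is even in $\theta$ and $S$ is odd, so the generated hypersurface is smooth at the axis. The second equation gives

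$$S=(A+B-G)\frac{\theta}{2p}+O(\theta^3),$$

as used in Section 3.1. The south axis is handled by reversal.
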